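\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}
\newcommand{\defn}[1]{\emph{\color{darkblue} #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ssm}{\smallsetminus}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\wo}{w_\circ}
\DeclareMathOperator{\repnum}{repnum}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\occ}{occ}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\univ}{univ}

\title[Universal words and repetition numbers]{Universal words and repetition numbers of subword complexes}
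\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the growth of the repetition number of Knutson and Miller, the smallest multiplicity with which a subword complex can display all reduced expressions of an element~$\pi$ of a Coxeter group. It equals $\varphi^{(5/2+o(1))\ell(\pi)}$, where $\varphi$ is the golden ratio, as soon as $\pi$ can be written in $o(\ell(\pi))$ layers of commuting generators. This holds in finite and infinite types, and covers all permutations of superlinear length. We also show that the shortest word containing all reduced expressions of the longest permutation of $n$ letters has size $(1/2+o(1))n^3$, with analogous results in types $B$ and $D$.
\end{abstract}

\maketitle

\section{Introduction}

A subword complex records the ways in which reduced expressions of an element $\pi$ of a Coxeter group sit inside a word $Q$ in the generators. Knutson and Miller defined these complexes in their work on Schubert polynomials and proved that they are balls or spheres~\cite{KM04,KM05}. Suitable words produce multi-triangulations and pseudotriangulations~\cite{PP}, as well as the cluster complexes of finite type~\cite{CLS}. Their geometry has been studied through brick polytopes~\cite{PS}, and Bergeron and Ceballos organized their facets into a Hopf algebra~\cite{BC}.

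The paper~\cite{KM04} closes with a list of five problems. The best known one asks whether spherical subword complexes are polytopal; see~\cite{BGS,Li} for recent work. The first three concern \emph{universal} words, those which contain every reduced expression of $\pi$. Question~6.1 asks how short such a word can be. A universal word usually contains some reduced expressions many times, and the \emph{repetition number} $\repnum(\pi)$ is the smallest possible value of the largest multiplicity. Problem~6.2 asks for a description of this function. Question~6.3 asks whether it is bounded on the symmetric groups and, if not, how it grows. Both quantities measure how far an interval in the weak order is from being a subword complex.

The closest earlier work we know of treats a product of $m$ commuting generators. In that case Question~6.1 is the classical problem of finding a shortest sequence containing all permutations of $m$ letters, surveyed in~\cite{EV}. Kleitman and Kwiatkowski showed that the answer is $(1+o(1))m^2$~\cite{KK}. We are not aware of earlier results on the growth of the repetition number, even in this case.

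This paper shows that the repetition number follows a single exponential law, which does not depend on the Coxeter group. With $\varphi=(1+\sqrt5)/2$, we prove that $\repnum(\pi)\le\varphi^{5\ell(\pi)/2}$ for every $\pi$, and that
\[
\repnum(\pi)^{1/\ell(\pi)}\longrightarrow \varphi^{5/2}=3.3301\ldots
\]
whenever $\pi$ has a reduced expression made of $o(\ell(\pi))$ layers of commuting generators. In the symmetric group $\mathcal S_n$ the condition is automatic when $\ell(\pi)/n\to\infty$. In particular, the largest repetition number in $\mathcal S_n$ is $\varphi^{5n^2/4+o(n^2)}$. This answers Question~6.3, and gives an asymptotic solution to Problem~6.2 for all permutations of superlinear length. For Question~6.1, we show that the shortest universal word for the longest element $\wo$ in type $A_r$, $B_r$ or $D_r$ has size $(1-o(1))\,r\,\ell(\wo)$. The same word is asymptotically optimal for both problems: it alternates a Coxeter word with its reverse.

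Our answers are asymptotic and have limits. They do not give the growth rate of the repetition number for permutations of linear length, and the leading constant in Question~6.1 is obtained only for longest elements, which are the worst case. The last two problems in the list, on polytopality and on the characterization of spherical subword complexes, are not addressed.

The paper is organized as follows. Section~\ref{sec:universal} contains the definitions and a lemma that cuts a universal word into words containing all permutations of a set. Section~\ref{sec:repnum} is devoted to the repetition number, and Section~\ref{sec:size} to the size of universal words. Appendix~\ref{app:coefficient} contains a coefficient estimate used in Section~\ref{sec:repnum}.

\section{Universal words}\label{sec:universal}

Let $(W,S)$ be a Coxeter system, finite or infinite, with length function $\ell$. We refer to~\cite{BB} for background. The size of a word $Q$ is its number of letters, denoted by $|Q|$. An \defn{occurrence} of a word $P$ in $Q$ is a set of positions of $Q$, not necessarily consecutive, which spell $P$ from left to right. We write $\occ(P,Q)$ for the number of occurrences, and say that $Q$ \defn{contains} $P$ when this number is positive. The facets of the subword complex $\SC(Q,\pi)$ are the complements of the occurrences in $Q$ of reduced expressions of~$\pi$.

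\begin{definition}[{\cite[Section~6]{KM04}}]
A word $Q$ in $S$ is \defn{universal} for $\pi\in W$ if it contains every reduced expression of $\pi$. Let $\repnum(Q,\pi)$ be the maximum of $\occ(P,Q)$ over the reduced expressions $P$ of $\pi$. We set
\[
\univ(\pi):=\min_Q |Q| \qquad\text{and}\qquad \repnum(\pi):=\min_Q \repnum(Q,\pi),
\]
where both minima run over all universal words for $\pi$. The second quantity is the \defn{repetition number} of $\pi$.
\end{definition}

No bound on the size of $Q$ is imposed in the definition of $\repnum(\pi)$. A lower bound must therefore apply to arbitrarily long and irregular words.

\begin{example}\label{ex:A2}
Let $W=\mathcal S_3$ and $\pi=\wo=s_1s_2s_1=s_2s_1s_2$. For $Q=s_1s_2s_1s_2s_1$ the complex $\SC(Q,\wo)$ is a pentagon. Four of its facets correspond to $s_1s_2s_1$ and one to $s_2s_1s_2$, so $\repnum(Q,\wo)=4$. The word $s_1s_2s_1s_2$ contains each of the two expressions once. Thus $\repnum(\wo)=1$ and $\univ(\wo)=4$.
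\end{example}

\subsection{Layers and depth}

\begin{definition}
A \defn{layering} of $\pi$ is a sequence $(A_1,\dots,A_d)$ of subsets of $S$, each consisting of pairwise commuting generators, such that listing the elements of $A_1$, then those of $A_2$, and so on, gives a reduced expression of $\pi$. The \defn{depth} $\dep(\pi)$ is the smallest number of layers in a layering of $\pi$.
\end{definition}

Suppose that $W$ is finite and irreducible, with rank $r$ and Coxeter number $h$. Its Coxeter graph is a tree, so there is a map $e\colon S\to\{0,1\}$ taking different values on non-commuting generators. It is classical that $\ell(\wo)=rh/2$ and that the sets
\begin{equation}\label{eq:bipartite}
\{s\in S: e(s)\equiv t \pmod 2\},\qquad t=1,\dots,h,
\end{equation}
form a layering of $\wo$~\cite[Ch.~V, \S6, Exercise~2]{Bourbaki}.

\begin{lemma}\label{lem:depth}
In a finite irreducible Coxeter group, every element has depth at most $h$. In particular, $\dep(\pi)\le n$ for all $\pi\in\mathcal S_n$.
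\end{lemma}

\begin{proof}
By the subword property of the Bruhat order~\cite[Theorem~2.2.2]{BB}, the reduced expression of $\wo$ given by~\eqref{eq:bipartite} contains a reduced expression of any given element. Deleting the unused letters from each layer gives a layering of that element.
\end{proof}

\subsection{Decomposition of universal words}

Let $A$ be a finite set of letters. A \defn{permutation} of $A$ is a word using each letter of $A$ exactly once and no other letter. A word $Q$, which may involve other letters, is \defn{$A$-complete} if it contains every permutation of $A$. It is then $B$-complete for every $B\subseteq A$. We write $Q|_A$ for the word obtained by erasing the letters outside $A$, and
\[
\rep(Q,A):=\max\{\occ(\sigma,Q):\sigma\text{ a permutation of }A\}.
\]

\begin{lemma}\label{lem:cut}
Let $\mathcal L_1$ and $\mathcal L_2$ be finite nonempty sets of words, and assume that $Q$ contains $P_1P_2$ for all $P_1\in\mathcal L_1$ and $P_2\in\mathcal L_2$. Write $Q=Q_1Q_2$, where $Q_1$ is the shortest prefix containing all words of $\mathcal L_1$. Then $Q_2$ contains all words of $\mathcal L_2$.
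\end{lemma}

\begin{proof}
We may assume that $Q_1$ is nonempty. Some $P_1\in\mathcal L_1$ is contained in no shorter prefix. In any occurrence of $P_1P_2$, the last letter of $P_1$ is therefore at or after the last position of $Q_1$, and $P_2$ lies in $Q_2$.
\end{proof}

\begin{lemma}\label{lem:decomposition}
Let $(A_1,\dots,A_d)$ be a layering of $\pi$ with $d\ge1$. Every universal word for $\pi$ has a factorization $Q=Q_1\cdots Q_d$ in which $Q_i$ is $A_i$-complete for all $i$. Moreover,
\[
\repnum(Q,\pi)\ge\prod_{i=1}^d\rep(Q_i,A_i).
\]
\end{lemma}

\begin{proof}
For any permutations $\sigma_i$ of the sets $A_i$, the word $\sigma_1\cdots\sigma_d$ is a reduced expression of $\pi$. Repeated use of Lemma~\ref{lem:cut} gives the factorization. The inequality holds because $\occ(\sigma_1\cdots\sigma_d,Q)\ge\prod_i\occ(\sigma_i,Q_i)$.
\end{proof}

\section{The repetition number}\label{sec:repnum}

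Throughout this section, $\varphi=(1+\sqrt5)/2$ and $\kappa:=\frac52\log\varphi$. Our main result is the following.

\begin{theorem}\label{thm:repnum}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for every Coxeter system $(W,S)$ and every $\pi\in W$,
\[
(\kappa-\varepsilon)\,\ell(\pi)-C_\varepsilon\dep(\pi)\ \le\ \log\repnum(\pi)\ \le\ \kappa\,\ell(\pi).
\]
In particular, $\repnum(\pi)=\varphi^{(5/2+o(1))\ell(\pi)}$ along any sequence of non-identity elements of Coxeter groups with $\dep(\pi)=o(\ell(\pi))$.
\end{theorem}

\begin{corollary}\label{cor:symmetric}
The repetition number is unbounded on the symmetric groups. More precisely, as $n\to\infty$:
\begin{enumerate}[(i)]
\item if $\pi\in\mathcal S_n$ and $\ell(\pi)/n\to\infty$, then $\repnum(\pi)=\varphi^{(5/2+o(1))\ell(\pi)}$;
\item the largest repetition number in $\mathcal S_n$ is $\varphi^{5n^2/4+o(n^2)}$;
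\item the largest repetition number in type $B_n$ or $D_n$ is $\varphi^{5n^2/2+o(n^2)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:depth}, all elements of these groups have depth at most $2n$. The longest elements have length $\binom n2$, $n^2$ and $n^2-n$, respectively.
\end{proof}

\begin{example}
The permutation $s_1s_3\cdots s_{2m-1}$ has depth one, so its repetition number is $\varphi^{5m/2+o(m)}$. In other words, every sequence containing all permutations of $m$ letters contains one of them at least $\varphi^{5m/2-o(m)}$ times, and this is best possible. On the other hand, $s_1s_2\cdots s_m$ has a unique reduced expression and repetition number $1$. Hence the term involving the depth cannot be dropped from Theorem~\ref{thm:repnum}.
\end{example}

\begin{example}[Affine type $\tilde A$]
Let $W$ be of type $\tilde A_{2m-1}$ and $c=(s_0s_2\cdots s_{2m-2})(s_1s_3\cdots s_{2m-1})$. All powers of this word are reduced~\cite{Speyer}, so $c^k$ has length $2mk$ and depth at most $2k$. Thus $\repnum(c^k)=\varphi^{(5+o(1))mk}$ as $m\to\infty$, uniformly in $k\ge1$.
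\end{example}

The rest of this section proves Theorem~\ref{thm:repnum}. The upper bound comes from an explicit word. For the lower bound, we show that a complete word on a large alphabet has a small set of letters on which it either begins with many monotone passes, or repeats one letter very often. Either outcome produces many occurrences of one permutation. These occurrences all lie in a prefix whose removal leaves a complete word on the other letters, so the argument can be iterated.

\subsection{Zigzag words}

Let $A$ be a finite, linearly ordered set of letters. Let $c$ be its increasing permutation and $\bar c$ its decreasing permutation. The \defn{zigzag word} $Z_k$ is the concatenation $c\,\bar c\,c\,\bar c\cdots$ of $k$ blocks. It contains every word of size $k$ in $A$.

\begin{proposition}\label{prop:zigzag}
If $P=p_1\cdots p_k$ is a word in $A$ with no two consecutive letters equal, then $\occ(P,Z_k)\le\varphi^{5k/2}$.
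\end{proposition}

\begin{proof}
We may assume $k\ge1$. An occurrence of $P$ is determined by the numbers $f_1\le\dots\le f_k$ of the blocks in which its letters lie. The equality $f_i=f_{i+1}$ is possible only if
\begin{equation}\label{eq:enriched}
f_i\text{ is odd and }p_i<p_{i+1},\qquad\text{or}\qquad f_i\text{ is even and }p_i>p_{i+1}.
\end{equation}
Fix $0<x<1$. Let $\Sigma$ be the sum of $x^{f_k-1}$ over all weakly increasing sequences of $k$ positive integers obeying this rule, with no upper bound on $f_k$. Occurrences in $Z_k$ have $f_k\le k$, so
\[
\occ(P,Z_k)\le x^{-(k-1)}\,\Sigma.
\]

We compute $\Sigma$ by keeping track of parities, listed in the order (odd, even). Put $v_+=(1,x)$ and $v_-=(x,1)$. The sums of $x^{f_1-1}$ over odd and even $f_1$ form the row vector $v_+/(1-x^2)$. Giving the step from $f_i$ to $f_{i+1}$ the weight $x^{f_{i+1}-f_i}$, we obtain the transfer matrix
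\[
\frac1{1-x^2}\begin{pmatrix}1&x\\x&x^2\end{pmatrix}=\frac{v_+^{\mathsf T}v_+}{1-x^2}
\qquad\text{or}\qquad
\frac1{1-x^2}\begin{pmatrix}x^2&x\\x&1\end{pmatrix}=\frac{v_-^{\mathsf T}v_-}{1-x^2},
\]
according to whether $p_i<p_{i+1}$ or $p_i>p_{i+1}$. Consequently $(1-x^2)^k\,\Sigma$ is $1+x$ times a product of $k-1$ scalar products of vectors from $\{v_+,v_-\}$. Each of these is $1+x^2$ or $2x$, and hence at most $1+x^2$. Therefore
\[
\occ(P,Z_k)\le\frac1{1-x}\left(\frac{1+x^2}{x(1-x^2)}\right)^{k-1}.
\]
Take $x=\varphi^{-3/2}$. Then $x^2=\sqrt5-2$ and $(1+x^2)/(1-x^2)=\varphi$, so the fraction in parentheses equals $\varphi^{5/2}$. Since $x<1/2$, we also have $1/(1-x)<2<\varphi^{5/2}$.
\end{proof}

\begin{remark}
Up to conventions, the sequences obeying~\eqref{eq:enriched} are Stembridge's enriched $P$-partitions of a labeled chain, and the computation above is a form of his formula for their generating function in terms of peaks~\cite{Stembridge}. Reversing every second block is essential. If $|A|=m$, the first $A$-complete power of $c$ is $c^m$, and it contains $c$ exactly $\binom{2m-1}{m}=4^{m-o(m)}$ times.
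\end{remark}

\subsection{Sweeps}

\begin{definition}
A \defn{sweep} of a set $A$ is a word $a_1^{k_1}a_2^{k_2}\cdots a_m^{k_m}$, where $a_1\cdots a_m$ is a permutation of $A$ and all $k_i\ge1$. If $A$ is linearly ordered, the sweep is \defn{monotone} when this permutation is increasing or decreasing.
\end{definition}

The restriction of a sweep of $A$ to a subset $B$ is a sweep of $B$. The next lemma shows in particular that a concatenation of fewer than $|A|$ sweeps is never $A$-complete.

\begin{lemma}\label{lem:delay}
Suppose that $Q|_A$ is a concatenation of $t\ge0$ sweeps of $A$, and that $|A|>t$. Then there are distinct letters $u_1,\dots,u_{t+1}\in A$ such that $Q$ contains $u_1\cdots u_t$ but not $u_1\cdots u_{t+1}$.
\end{lemma}

\begin{proof}
For $i\le t$, let $u_i$ be the letter of $A\ssm\{u_1,\dots,u_{i-1}\}$ that comes last in the $i$th sweep. Let $u_{t+1}$ be any remaining letter. Taking one letter from each sweep shows that $Q$ contains $u_1\cdots u_t$. In the $i$th sweep, all copies of $u_{i+1}$ precede all copies of $u_i$. By induction on $i$, an occurrence of $u_1\cdots u_{t+1}$ must place $u_i$ after the first $i-1$ sweeps. This is impossible for $i=t+1$.
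\end{proof}

\begin{lemma}\label{lem:dichotomy}
For every $n\ge2$ there is an integer $R(n)\ge n$ with the following property. If $|A|\ge R(n)$ and every letter of $A$ appears in $Q$, then there are a subset $B\subseteq A$ of size $n$ and a prefix $P$ of $Q$ such that
\begin{enumerate}[(i)]
\item $P|_B$ is a sweep of $B$, or
\item $P|_B=a^k$ for some $a\in B$ and $k\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha(a)$ be the position of the first appearance of $a$ in $Q$. Color a triple of letters with $\alpha(a)<\alpha(a')<\alpha(a'')$ red if $a$ appears between the positions $\alpha(a')$ and $\alpha(a'')$, and blue otherwise. By Ramsey's theorem for triples, if $A$ is large enough there are letters $a_1,\dots,a_{2n}$, listed by increasing $\alpha$, all of whose triples have the same color.

If the color is blue, let $B=\{a_1,\dots,a_n\}$ and let $P$ end at position $\alpha(a_n)$. For $i<n$, no copy of $a_i$ in $P$ comes after $\alpha(a_{i+1})$. Hence $P|_B$ is a sweep.

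If the color is red, let $B=\{a_1,a_{n+2},\dots,a_{2n}\}$ and let $P$ end just before $\alpha(a_{n+2})$. The only letter of $B$ appearing in $P$ is $a_1$. It appears between $\alpha(a_j)$ and $\alpha(a_{j+1})$ for each $j=2,\dots,n+1$.
\end{proof}

\subsection{Repetitions in complete words}

For $p\ge1$, define
\[
D_p:=[x^{2p+1}]\left(\frac{1+x}{1-x}\right)^p.
\]
The first values are $2$, $20$ and $198$. Lemma~\ref{lem:coefficient} in the appendix shows that $(\log D_p)/(2p+1)\to\kappa$.

\begin{proposition}\label{prop:key}
For every $p\ge1$ there is an integer $M_p$ with the following property. If $|A|\ge M_p$ and $Q$ is $A$-complete, then there is a subset $B\subseteq A$ of size $2p+1$ such that the shortest $B$-complete prefix $Q_B$ of $Q$ satisfies $\rep(Q_B,B)\ge D_p$.
\end{proposition}

\begin{proof}
Define integers $n_0\ge n_1\ge\dots\ge n_{2p}$ by
\[
n_{2p}=\max\{2p+1,D_p\},\qquad n_t=R(n_{t+1}^2)+t\quad(0\le t<2p),
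\]
and let $M_p=n_0$. Fix a linear order on $A$. We try to construct sets $A=A_0\supseteq A_1\supseteq\cdots$ and words $P_1,P_2,\dots$ satisfying:
\begin{itemize}
\item[$(*_t)$] $|A_t|\ge n_t$, the word $P_1\cdots P_t$ is a prefix of $Q$, and $P_i|_{A_t}$ is a monotone sweep of $A_t$ for every $i\le t$.
\end{itemize}

Condition $(*_0)$ holds. Assume $(*_t)$ for some $t<2p$, and write $Q=P_1\cdots P_t\,Q'$. Let $U$ be the set of letters of $A_t$ that do not appear in $Q'$. The word $Q$ is $U$-complete, and $Q|_U$ is a concatenation of $t$ sweeps of $U$. Lemma~\ref{lem:delay} gives $|U|\le t$. We can therefore apply Lemma~\ref{lem:dichotomy} to $Q'$ and $A_t\ssm U$. It provides a set $B'\subseteq A_t$ of size $n_{t+1}^2$ and a prefix $P$ of $Q'$ of one of two kinds.

\medskip\noindent
\emph{Case 1: $P|_{B'}=a^k$ with $a\in B'$ and $k\ge n_{t+1}^2\ge D_p$.} Choose $B\subseteq B'$ of size $2p+1$ containing $a$. Since $|B\ssm\{a\}|=2p>t$, Lemma~\ref{lem:delay} gives a permutation $u_1\cdots u_{2p}$ of $B\ssm\{a\}$ such that $P_1\cdots P_t$ contains $u_1\cdots u_t$ but not $u_1\cdots u_{t+1}$.

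The word $Q_B$ is $B$-complete, so it contains $u_1\cdots u_{2p}$. In such an occurrence $u_{t+1}$ does not lie in $P_1\cdots P_t$. It does not lie in $P$ either, because $a$ is the only letter of $B$ in $P$. Thus
\[
Q_B=P_1\cdots P_t\,P\,Q''
\]
for a word $Q''$ containing $u_{t+1}\cdots u_{2p}$. Take $u_1\cdots u_t$ in $P_1\cdots P_t$, any of the $k$ copies of $a$ in $P$, and $u_{t+1}\cdots u_{2p}$ in $Q''$. This gives $k$ occurrences of one permutation of $B$ in $Q_B$, and the proposition holds.

\medskip\noindent
\emph{Case 2: $P|_{B'}$ is a sweep of $B'$.} By the Erd\H os--Szekeres theorem, a sequence of $n_{t+1}^2$ distinct elements has a monotone subsequence with $n_{t+1}$ terms. So there is a set $A_{t+1}\subseteq B'$ of size $n_{t+1}$ on which this sweep is monotone. With $P_{t+1}=P$, condition $(*_{t+1})$ holds and we continue.

\medskip
If Case 1 never happens, we reach $(*_{2p})$. Choose any $B\subseteq A_{2p}$ of size $2p+1$. By Lemma~\ref{lem:delay} the word $P_1\cdots P_{2p}$ is not $B$-complete, so it is a prefix of $Q_B$. After reversing the order on $A$ if necessary, we can select $p$ of its $2p$ sweeps that are increasing. Let $\sigma$ be the increasing permutation of $B$. Cut $\sigma$ into $2p$ consecutive, possibly empty pieces, where the $i$th piece may have any size if the $i$th sweep is selected, and has size at most one otherwise. The $i$th piece is then contained in $P_i$. Different ways of cutting give different occurrences of $\sigma$, and their number is the coefficient of $x^{2p+1}$ in $(1-x)^{-p}(1+x)^p$. Hence $\occ(\sigma,Q_B)\ge D_p$.
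\end{proof}

\begin{remark}
Making a sequence of permutations monotone by repeated use of the Erd\H os--Szekeres theorem is a known device in the study of Davenport--Schinzel sequences~\cite{GPT}. In our setting it is not enough to find the permutations as a subword. We need to know that the letters of $B$ appear nowhere else in the prefix, since this is what keeps all the counted occurrences inside $Q_B$. Lemma~\ref{lem:dichotomy} provides that control.
\end{remark}

\begin{corollary}\label{cor:complete}
For every $p\ge1$ and every $A$-complete word $Q$,
\[
\log\rep(Q,A)\ge\frac{|A|-M_p}{2p+1}\,\log D_p.
\]
\end{corollary}

\begin{proof}
We use induction on $|A|$. If $|A|<M_p$, the inequality follows from $\rep(Q,A)\ge1$. Otherwise take $B$ as in Proposition~\ref{prop:key} and write $Q=Q_BQ'$. A permutation of $B$ followed by a permutation of $A\ssm B$ is a permutation of $A$. Hence $Q'$ is $(A\ssm B)$-complete by Lemma~\ref{lem:cut}, and
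\[
\rep(Q,A)\ge\rep(Q_B,B)\,\rep(Q',A\ssm B)\ge D_p\,\rep(Q',A\ssm B).
\]
The induction hypothesis for $Q'$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:repnum}}

We may assume that $\pi$ is not the identity. All reduced expressions of $\pi$ use the same finite set of generators~\cite[Corollary~1.4.8]{BB}. The zigzag word $Z_{\ell(\pi)}$ on this set is universal for $\pi$. A reduced expression has no two consecutive letters equal, so Proposition~\ref{prop:zigzag} gives $\repnum(\pi)\le\varphi^{5\ell(\pi)/2}$.

For the lower bound, use Lemma~\ref{lem:coefficient} to choose $p$ such that $\kappa_p:=(\log D_p)/(2p+1)$ is at least $\kappa-\varepsilon$. Let $(A_1,\dots,A_d)$ be a layering of $\pi$ with $d=\dep(\pi)$, and let $Q$ be any universal word for $\pi$. By Lemma~\ref{lem:decomposition} and Corollary~\ref{cor:complete},
\[
\log\repnum(Q,\pi)\ge\sum_{i=1}^d\kappa_p\,(|A_i|-M_p)=\kappa_p\,\ell(\pi)-\kappa_pM_p\dep(\pi).
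\]
The theorem follows with $C_\varepsilon=\kappa_pM_p$. \qed

\section{The size of universal words}\label{sec:size}

We now turn to Question~6.1 of~\cite{KM04}. Zigzag words and layerings give the following general bounds.

\begin{proposition}\label{prop:size}
Every non-identity element $\pi$ of a Coxeter group of rank $r$ satisfies
\[
\frac{\ell(\pi)^2}{2\dep(\pi)}\le\univ(\pi)\le r\,\ell(\pi).
\]
In particular, for fixed $\varepsilon>0$, we have $\univ(\pi)=\Theta(n^3)$ for all $\pi\in\mathcal S_n$ with $\ell(\pi)\ge\varepsilon n^2$.
\end{proposition}

\begin{proof}
The word $Z_{\ell(\pi)}$ gives the upper bound. Let $Q$ be an $A$-complete word with $|A|=m$. The letter of $A$ whose first appearance comes last appears first at position $m$ or later, and the suffix after this position is complete for the other $m-1$ letters. By induction, $|Q|\ge m(m+1)/2$. Lemma~\ref{lem:decomposition} then gives $\univ(\pi)\ge\frac12\sum_i|A_i|^2$ for any layering, and the lower bound follows from the Cauchy--Schwarz inequality. The last statement uses Lemma~\ref{lem:depth}.
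\end{proof}

In a finite Coxeter group every reduced expression extends to one of $\wo$, so $\univ(\pi)\le\univ(\wo)$ for all $\pi$. In this extremal case, the upper bound is asymptotically sharp.

\begin{theorem}\label{thm:size}
If $W$ is of type $A_r$, $B_r$ or $D_r$, then
\[
\univ(\wo)=\bigl(1-O(r^{-1/5})\bigr)\,r\,\ell(\wo).
\]
Thus $\univ(\wo)\sim n^3/2$ in $\mathcal S_n$, and $\univ(\wo)\sim r^3$ in types $B_r$ and $D_r$.
\end{theorem}

The proof uses the following result.

\begin{theorem}[\cite{KK}]\label{thm:KK}
For every $\varepsilon>0$ there is a constant $K_\varepsilon$ such that every word containing all permutations of $m$ letters has size at least $m^2-K_\varepsilon m^{7/4+\varepsilon}$.
\end{theorem}

Applying this to the $h$ layers in~\eqref{eq:bipartite} yields only half of the bound in Theorem~\ref{thm:size}, because each layer involves about half of the generators. We recover the missing factor by delaying parts of the layering at random. A fixed word then cannot favor the half of the generators that is needed at a given time.

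\subsection{Delayed layerings}

Let $e\colon S\to\{0,1\}$ be as in~\eqref{eq:bipartite}, and let $\delta\colon S\to\{0,1\}$ be any map. Call a generator $s$ \defn{free} if $\delta(s')=\delta(s)$ for all neighbors $s'$ of $s$ in the Coxeter graph. For $2\le\tau\le h$, set
\[
F_\tau:=\{s\in S: s\text{ is free and }e(s)+\delta(s)\equiv\tau \pmod 2\}.
\]

\begin{lemma}\label{lem:delayed}
Let $Q=Q_2Q_3\cdots Q_h$ be any factorization of a universal word for $\wo$. For every map $\delta$, there is an index $\tau$ such that $Q_\tau$ is $F_\tau$-complete.
\end{lemma}

\begin{proof}
Label the letters of the layering~\eqref{eq:bipartite} by the pairs $(s,t)$ with $1\le t\le h$ and $t\equiv e(s)\pmod 2$. Sort these pairs by $t+\delta(s)$, breaking ties by $t$. If $t<t'$, then $(s,t)$ still precedes $(s',t')$, so the resulting word is a reduced expression of $\wo$. The pairs with $t+\delta(s)=\tau$ form a factor of it, which we call round~$\tau$.

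For $2\le\tau\le h$, a generator $s$ appears in round $\tau$ exactly when $e(s)+\delta(s)\equiv\tau\pmod 2$. A neighbor of a free generator has the same value of $\delta$ and the opposite value of $e$. Hence the elements of $F_\tau$ appear in round $\tau$ and commute with every letter of that round, so they can be put in any order. It follows that $Q$ contains $\sigma_2\cdots\sigma_h$ for all choices of permutations $\sigma_\tau$ of the sets $F_\tau$.

Suppose that for each $\tau$ some permutation $\sigma_\tau$ of $F_\tau$ is not contained in $Q_\tau$. By induction on $\tau$, the word $\sigma_2\cdots\sigma_\tau$ is not contained in $Q_2\cdots Q_\tau$. For $\tau=h$ this is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:size}}

By Proposition~\ref{prop:size}, only the lower bound remains. Assume that $r$ is large, and note that $r\le h\le2r$. Put
\[
a=\lfloor r^{1/4}\rfloor,\qquad g=\left\lfloor\frac{r-3}{2a+2}\right\rfloor,\qquad\eta=r^{-1/5}.
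\]
In each of the three types, the Coxeter graph contains a path on $r-3$ vertices, all of degree at most two in the graph. Choose $g$ disjoint segments of this path with $2a+2$ vertices each. The \defn{interior} of a segment is obtained by removing its two endpoints. It contains $a$ generators with $e=0$ and $a$ generators with $e=1$.

Let $Q$ be universal for $\wo$. Write $Q=Q_2\cdots Q_h$ with factors of size at most $L:=\lceil|Q|/(h-1)\rceil$. Let $n_{\tau,i}$ be the number of positions of $Q_\tau$ whose letter lies in the interior of the $i$th segment. Call this segment \defn{$\tau$-light} if $n_{\tau,i}\le L/(\eta g)$. Since $\sum_i n_{\tau,i}\le L$, at least $(1-\eta)g$ segments are $\tau$-light.

Now choose $\delta$ at random: it is constant on each segment, its $g$ values on the segments are independent and uniform in $\{0,1\}$, and it vanishes elsewhere. All interior generators are free. Let $A_\tau$ consist of the elements of $F_\tau$ that lie in the interior of a $\tau$-light segment. For every outcome,
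\[
|A_\tau|\ge m:=\lceil(1-\eta)ga\rceil=\bigl(1-O(r^{-1/5})\bigr)\frac r2.
\]

The size $X_\tau$ of $Q_\tau|_{A_\tau}$ is a sum of independent random variables, one for each $\tau$-light segment. The variable of the $i$th segment lies in $[0,n_{\tau,i}]$ and has mean $n_{\tau,i}/2$. Thus $X_\tau$ has mean at most $L/2$. The sum of $n_{\tau,i}^2$ over the $\tau$-light segments is at most $L^2/(\eta g)$, so Hoeffding's inequality~\cite[Theorem~2]{Hoeffding} gives
\[
\Pr\bigl[X_\tau\ge(\tfrac12+\eta)L\bigr]\le\exp(-2\eta^3g).
\]
The quantity $\eta^3g$ has order $r^{3/20}$, and there are fewer than $2r$ values of $\tau$. For large $r$ we can therefore fix $\delta$ such that $X_\tau<(\frac12+\eta)L$ for all $\tau$.

By Lemma~\ref{lem:delayed}, some $Q_\tau$ is $F_\tau$-complete, and hence $A_\tau$-complete. Theorem~\ref{thm:KK}, applied to $Q_\tau|_{A_\tau}$ with $\varepsilon=1/20$, yields
\[
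(\tfrac12+\eta)L>X_\tau\ge m^2-O(m^{9/5})=\bigl(1-O(r^{-1/5})\bigr)\frac{r^2}4.
\]
Since $\ell(\wo)=rh/2$, we conclude that
\[
|Q|>(h-1)(L-1)\ge\bigl(1-O(r^{-1/5})\bigr)\frac{r^2h}2=\bigl(1-O(r^{-1/5})\bigr)\,r\,\ell(\wo).
\]
This proves the theorem. \qed

\appendix

\section{A coefficient estimate}\label{app:coefficient}

\begin{lemma}\label{lem:coefficient}
We have $D_p=\Theta(\varphi^{5p}/\sqrt p)$. In particular, $(\log D_p)/(2p+1)\to\frac52\log\varphi$.
\end{lemma}

\begin{proof}
Let $F(x)=(1+x)/(1-x)=1+2x+2x^2+\cdots$ and $\xi=1/\varphi$. The identities $1+\xi=\varphi$ and $1-\xi=\xi^2$ give $F(\xi)=\varphi^3$ and $1-\xi^2=\xi$. Let $Y_1,Y_2,\dots$ be independent random variables with probability generating function $F(\xi z)/F(\xi)$. They have finite variance, take every nonnegative integer value with positive probability, and have mean
\[
\frac{\xi F'(\xi)}{F(\xi)}=\frac{2\xi}{1-\xi^2}=2.
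\]
Extracting the coefficient of $z^{2p+1}$ gives
\[
D_p=F(\xi)^p\,\xi^{-2p-1}\Pr[Y_1+\dots+Y_p=2p+1]=\varphi^{5p+1}\Pr[Y_1+\dots+Y_p=2p+1].
\]
The value $2p+1$ is at distance one from the mean of the sum. By the local limit theorem for integer-valued variables~\cite[Section~3.5]{Durrett}, the last probability is $\Theta(p^{-1/2})$.
\end{proof}

\end{document}
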